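\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The monodromy of meromorphic opers of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

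\begin{abstract}
We study linear differential equations of order $n$ on a compact Riemann surface, with regular and irregular singularities. We show that their monodromy is a non-degenerate framed $\PGL_n(\bC)$ local system. We prove that on a surface with non-empty boundary and at least two marked points, every non-degenerate framed local system lies in a cluster chart. For $n=2$ these are theorems of Allegretti and Bridgeland.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the monodromy of differential equations of the form
\begin{equation}\label{ode}
y^{(n)}(z)+\varphi_2(z)\,y^{(n-2)}(z)+\cdots+\varphi_n(z)\,y(z)=0
\end{equation}
with meromorphic coefficients. When $n=2$ such an equation is a meromorphic projective structure. Allegretti and Bridgeland \cite{AB} proved that its monodromy and Stokes data then form a non-degenerate framed local system, and that every non-degenerate framed local system lies in the domain of a cluster chart. Our aim is to prove both statements for arbitrary $n\geq 2$.

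\subsection{Meromorphic opers}

An oper for the group $G=\PGL_n(\bC)$ on a Riemann surface $S$ is an equation for a $(1-n)/2$-differential which has the form \eqref{ode} in every local co-ordinate. Its solutions define a $G$ local system. We take $S$ compact and allow finitely many poles. Each pole is assigned an order $m\geq 2$, and in a co-ordinate centred there we require that $\varphi_j=O(|z|^{-jm/2})$.

A pole of order $m=2$ is a regular singularity. We assume that its local monodromy has only one Jordan block for each eigenvalue. A \emph{signing} is an ordering of the $n$ exponents at every such pole. At a pole of order $m>2$ we assume that the polynomial
\[
t^n+c_2t^{n-2}+\cdots+c_n,\qquad c_j=\lim_{z\to 0}z^{jm/2}\varphi_j(z),
\]
has distinct roots $\lambda_1,\dots,\lambda_n$. We choose a direction along which the numbers $\lambda_jz^{1-m/2}$ have distinct real parts, and call its $m-2$ rotations through multiples of $2\pi/(m-2)$ the \emph{marked directions}. For $n=2$ our assumptions say just that there are no apparent singularities, and that the irregular poles have order exactly $m$.

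The real blow-up of $S$ at the irregular poles is a marked bordered surface $(\bS,\bM)$. Its punctures are the regular singularities and its boundary marked points are the marked directions. As in \cite{AB}, we assume throughout that $\bM$ is non-empty, and that $|\bM|\geq 3$ if the genus $g$ is zero. We write $\cP_n^*(\bS,\bM)$ for the moduli stack of signed opers as above which are marked by a fixed surface $(\bS,\bM)$. Thus a map from $\cP_n^*(\bS,\bM)$ is holomorphic if it is holomorphic on every holomorphic family of such opers.

\subsection{Monodromy and framed local systems}

A framed $G$ local system on $(\bS,\bM)$ is a local system on the complement of the punctures with a flat flag near each marked point \cite{FG1}. Pulling back to the universal cover gives a collection of flags in a single vector space $V=\bC^n$. Let $\fa$ be the algebra of endomorphisms of $V$ which preserve all these flags and commute with the monodromy of every loop encircling a puncture. We call the framed local system \emph{degenerate} if one of the following holds:
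\begin{itemize}
\item[(D1)] the flags at the two ends of some boundary segment are not transverse;
\item[(D2)] the algebra $\fa$ contains a non-scalar element.
\end{itemize}
For $n=2$ this is equivalent to the definition in \cite{AB}. We write $\cX_n^*(\bS,\bM)$ for the stack of non-degenerate framed local systems.

\begin{thm}\label{one}
For every $n\geq 2$, taking monodromy defines a holomorphic map
\[
F\colon \cP_n^*(\bS,\bM)\to\cX_n^*(\bS,\bM).
\]
If $\bS$ has non-empty boundary, the target is a (possibly non-Hausdorff) complex manifold.
\end{thm}

\subsection{Cluster co-ordinates}

Fock and Goncharov \cite{FG1} associated a seed to each ideal triangulation of $(\bS,\bM)$. We say that a framed local system \emph{lies in a cluster chart} if some sequence of mutations leads to a seed in which none of its cluster variables vanishes (see Section \ref{seeds}). The cluster Poisson co-ordinates of that seed are then regular and non-zero at the given point. The following is our main result.

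\begin{thm}\label{two}
Let $n\geq 2$ and suppose that $\bS$ has non-empty boundary. Assume that $|\bM|\geq 2$, or else that $4g\geq n(n+1)$. Then every point of $\cX_n^*(\bS,\bM)$ lies in a cluster chart.
\end{thm}

\begin{cor}\label{three}
Under the assumptions of Theorem \ref{two}, the image of $F$ is contained in the union of the cluster charts. Suppose instead that $\bS$ is closed and $|\bM|\geq 2$. If the monodromy of an oper around some puncture has distinct eigenvalues, then for a suitable signing at that puncture its image under $F$ lies in a cluster chart.
\end{cor}

The proof for $n=2$ finds a triangulation with transverse flags along every edge. For $n>2$ no such triangulation need exist: four flags in $\bC^3$ can be non-degenerate although neither diagonal pair is transverse. We proceed differently. We cut $\bS$ open to a polygon, and show that two of its boundary segments can be carried round the polygon by mutations. Somewhere along the way we find a non-vanishing cluster variable which can be frozen without making the configuration decomposable. Freezing it either shortens the boundary of the polygon, or lowers by one the rank of one of the gluing maps.

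\subsection{Relation to existing works}

\subsubsection{Rank two}
The image and the local injectivity of $F$ for $n=2$ have been studied by Gupta and Mj \cite{GM}, Gupta \cite{Gu}, Faraco and Gupta \cite{FaG}, S\'erandour \cite{Se}, and Ghosh and Gupta \cite{GG}. For $n>2$, Alley \cite{Al} proved an immersion theorem for certain cyclic opers on $\bP^1$ with one pole. Our proof of Theorem \ref{one} is a Wronskian count in the spirit of the classical Fuchs relation. It replaces both the Harder-Narasimhan argument of \cite{AB} and the appeal made there to a theorem of Faltings.

\subsubsection{Deep loci}
The complement of the cluster charts is known as the deep locus. Castronovo, Gorsky, Simental and Speyer \cite{CGSS} proposed a description of it in terms of stabilisers, and proved this in simply-laced finite type and for Grassmannians of two- and three-dimensional subspaces. Neville and Simental \cite{NS} proved it for trees and showed that it fails in general. Double Bruhat cells are considered by Quan \cite{Q}, and surfaces in rank two by Beyer and Muller \cite{BM}, Beyer \cite{Be} and Tyler \cite{T}.

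\subsubsection{Cluster structures}
We rely on the constructions of Fock and Goncharov \cite{FG1,FG2}, Goncharov and Shen \cite{GS}, and Shen and Weng \cite{SW}. In particular, trapezoids and reflections are taken from \cite{SW}. Removing a letter, as we do in Section \ref{induction}, is the algebraic form of pinching a crossing of a Legendrian link \cite{EHK,GSW}. Matrix entries of the parallel transport between two boundary segments were used as cluster variables by Ishibashi, Oya and Shen \cite{IOS}.

\subsection{Further directions}

For each $n$, Theorem \ref{two} omits finitely many surfaces with boundary, namely those with one marked point and $4g<n(n+1)$. The conclusion holds for them when $n=2$ by \cite{AB}, but we do not know whether it holds when $n>2$. The closed cases not covered by Corollary \ref{three} are also left open for $n>2$, and we do not consider groups other than $\PGL_n(\bC)$.

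\section{Framed local systems}

In this section we fix our language for flags and record the basic properties of non-degeneracy.

\subsection{Flags and frames}

A \emph{frame} is an unordered decomposition of $V$ into lines. Each ordering of the lines defines a flag, which we say lies in the frame. Two transverse flags $F,E$ lie in a unique common frame, with lines $F_j\cap E_{n+1-j}$, and an endomorphism preserving both flags is diagonal in this frame. Any frame contains a flag transverse to a given flag $E$, since one can choose lines successively so that the first $i$ span a complement to $E_{n-i}$.

A direct sum decomposition of $V$ is \emph{compatible} with a flag $F$ if its projectors preserve $F$. Each quotient $F_j/F_{j-1}$ then comes from a unique summand, which we call its \emph{colour}. A \emph{splitting} of a framed local system is a non-trivial decomposition of $V$ which is compatible with all the flags, and whose summands are permuted by the monodromy.

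\subsection{Basic properties of non-degeneracy}

\begin{lemma}\label{basic}
Non-degeneracy is an open condition. A non-degenerate framed local system has no splitting and no non-trivial automorphism. If $\bS$ has non-empty boundary then $\cX_n^*(\bS,\bM)$ is a (possibly non-Hausdorff) complex manifold.
\end{lemma}

\begin{proof}
If $\fa=\bC$ then finitely many of the linear equations defining $\fa$ already cut out the scalars, which gives openness. The monodromy around a puncture preserves a flag, so it preserves the colours of a splitting and hence fixes each summand. Thus the projectors of a splitting lie in $\fa$. An automorphism is given by a matrix which preserves all the flags and commutes with the monodromy up to scalars. For a loop around a puncture the scalar is $1$, because the two matrices preserve a common flag. So this matrix also lies in $\fa$.

If $\bS$ has boundary, loops around the punctures form part of a free basis of the fundamental group, so the variety of framed representations is smooth. Putting the flags at the ends of one boundary segment in standard position presents $\cX_n^*(\bS,\bM)$ as the quotient of a smooth variety by a free action of a torus. This variety is covered by invariant affine open subsets by Sumihiro's theorem, and their quotients are smooth by Luna's slice theorem.
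\end{proof}

\section{The monodromy framed local system}

In this section we construct the map $F$ and prove Theorem \ref{one}. Here $V$ is the space of solutions of an oper on the universal cover.

\subsection{The regular case}

Let $\nu_1,\dots,\nu_n$ be the ordered exponents at a regular singularity, so that $\sum\nu_j=\binom n2$, and let $M$ be the local monodromy. Our assumption on $M$ implies that
\[
F_k=\ker\prod_{j\leq k}(M-e^{2\pi i\nu_j})
\]
has dimension $k$. These subspaces form the framing, and they vary holomorphically in families.

Frobenius' method gives, for each exponent $\nu$, a solution which is $z^\nu$ times a polynomial in $\log z$ with holomorphic coefficients. In each generalised eigenspace of $M$, these can be chosen so that the solutions belonging to the $s$ exponents of largest real part span an invariant subspace, for every $s$. By our assumption it is the only invariant subspace of dimension $s$ in that generalised eigenspace.

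\subsection{The irregular case}

At a pole of order $m>2$ put $z=x^2$ and $\delta=z^{m/2}\,d/dz$. The vector $(y,\delta y,\dots,\delta^{n-1}y)$ satisfies a system $x^{m-1}\,dY/dx=2A(x)Y$, where $A$ is holomorphic and $A(0)$ is a companion matrix with the distinct eigenvalues $\lambda_j$. The standard existence theorem for such systems \cite{BJL,JMU,Si} gives the following. On the closed sector between two consecutive marked directions there is a basis of solutions with
\begin{equation}\label{asym}
\delta^ky_j=(\lambda_j^k+o(1))\,z^{\mu_j}\exp q_j,\qquad 0\leq k<n,
\end{equation}
where $q_j$ is a polynomial in $x^{-1}$ of the form $\lambda_jz^{1-m/2}/(1-m/2)$ plus terms of lower degree. This basis is unique, and depends holomorphically on parameters.

The framing at a marked direction is the filtration of $V$ by rate of growth. The two edges of the sector order the $y_j$ in opposite ways. So consecutive flags are transverse, and their frame is spanned by the $y_j$. We have thus defined a framed local system which varies holomorphically and does not satisfy (D1).

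\subsection{Non-degeneracy}

Together with Lemma \ref{basic}, the following result proves Theorem \ref{one}.

\begin{prop}
The monodromy framed local system satisfies $\fa=\bC$.
\end{prop}

\begin{proof}
The algebra $\fa$ is normalised by the monodromy. If $\bS$ has boundary it is diagonalisable. If $M$ is the monodromy around a puncture then $\fa\subset\bC[M]$. So $\fa$ is always commutative. Suppose that $\fa\neq\bC$. If $\fa$ is reduced, its primitive idempotents define a splitting $V=\bigoplus W_a$. Otherwise $\bS$ is closed and $\fa$ has a nilradical $N\neq 0$. We then let $W_1=NV$, and let $W_2$ be the common kernel of $N$. These are the image and kernel of a generator of the ideal $N\cdot\bC[M]$.

In both cases the $W_a$ are proper non-zero subspaces permuted by the monodromy. At a puncture each of them is invariant, and their intersections with a generalised eigenspace have dimensions adding up to the dimension of that eigenspace. Put $d_a=\dim W_a$ and
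\[
\Omega=\frac{\prod_a\Wr(W_a)}{\Wr(V)},\qquad e=\binom n2-\sum_a\binom{d_a}2>0,
\]
where $\Wr$ is the Wronskian of a basis. Away from the poles, $\Omega^2$ is a non-zero holomorphic section of $\omega_S^{-2e}\otimes\chi$, where $\chi$ is a flat line bundle. In the first case $\chi$ is trivial, and in the second its monodromy around each puncture is trivial. So $\chi$ extends to a line bundle of degree zero on $S$.

On a sector at an irregular pole, each $W_a$ is spanned by some of the solutions \eqref{asym}, because it is compatible with the two flags. Hence $\Omega=O(|z|^{em/2})$. At a regular singularity $\Wr(V)$ is constant. Up to a power of $\log z$, the function $\Wr(W_a)$ is bounded on sectors by $|z|^{\sigma_a-\binom{d_a}2}$, where $\sigma_a$ is the sum of the real parts of the exponents of $W_a$. Each $W_a$ takes the largest exponents in every generalised eigenspace, so $\sum\sigma_a\geq\binom n2$. Thus at every pole, of whatever order $m_i$, the section $\Omega^2$ vanishes to order at least $em_i$. Comparing degrees gives $\sum m_i\leq 4-4g$. This forces $g=0$ and $|\bM|\leq 2$, which we excluded.
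\end{proof}

\section{Seeds and trapezoids}

In this section we describe a class of seeds which contains the Fock-Goncharov seeds, together with some standard moves between them.

\subsection{Seeds at a point}\label{seeds}

Fix a smooth point of the variety of framed representations at which (D1) fails. Let $\cO$ be its local ring and $K$ the field of fractions. We write $f\doteq f'$ if $f/f'$ is a unit of $\cO$.

A \emph{seed} consists of a quiver with exchange matrix $(\epsilon_{uv})$, algebraically independent elements $X_u\in K$, and elements $a_u\in K^*$ defined up to units, such that $X_u\doteq\prod_va_v^{\epsilon_{uv}}$. Mutation at $k$ acts on the quiver as usual, fixes the $a_u$ with $u\neq k$, and sets
\[
X_k'=X_k^{-1},\qquad X_u'=X_u\bigl(1+X_k^{-\sgn\epsilon_{uk}}\bigr)^{-\epsilon_{uk}},\qquad
a_ka_k'\doteq(1+X_k)\prod_{\epsilon_{kv}<0}a_v^{-\epsilon_{kv}}.
\]
We call a seed \emph{good} if some sequence of mutations makes all the $a_u$ units. All the $X_u$ are then units too. If $a_k$ is a unit we may \emph{delete} the vertex $k$ to obtain a smaller seed. Deletion commutes with mutation at the other vertices, so \emph{if the smaller seed is good then so is the original one}.

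An ideal triangulation without self-folded triangles defines a seed \cite[Sections 9 and 10]{FG1}. A triangle with flags $A,B,C$ has a vertex $u$ for each triple $a+b+c=n$ with $0\leq a,b,c<n$, and $a_u=\det(A_a\wedge B_b\wedge C_c)$. Here and below a subspace stands for a generator of its top exterior power over $\cO$. The $X_u$ are the triple ratios and cross-ratios, and vertices on $\partial\bS$ are omitted. Any two such triangulations give mutation equivalent seeds \cite{FG1,GS}. The given point lies in a cluster chart precisely if these seeds are good.

\subsection{Trapezoids}

We consider flags in a free $\cO$-module of rank $d$, and two kinds of step $F\to F'$ between them.
\begin{itemize}
\item[(i)] A \emph{letter} with label $i$ is a step with $F_j=F_j'$ for $j\neq i$, and $F_i\neq F_i'$ at the given point.
\item[(ii)] A \emph{block} of rank $m$ is a step with $F_j=F_j'$ outside a specified range $r<j<r+m$. Its \emph{band} is $U=F_{r+m}/F_r$. The induced flags $A,B$ in $U$ must be transverse over $K$, but need not be transverse at the given point.
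\end{itemize}
Two transverse flags are joined by a unique sequence of letters for each reduced word of the longest permutation. We call such a sequence a \emph{half-twist} and denote it by $\Delta$. Every flag in the frame occurs in some half-twist. The \emph{standard} half-twist from $A$ to $B$ is the one whose subspaces are the $A_a+B_b$. Working over $K$, we expand each block into the standard half-twist of its band, using the generators $F_r\wedge A_a\wedge B_b$. The $m-1$ letters of this expansion which change a hyperplane of $U$ are called \emph{marked}.

A \emph{trapezoid} consists of a top row of steps $F^0\to\cdots\to F^s$, a bottom row of steps $E^0\to\cdots\to E^t$, and a shuffle of the letters of the two rows into a single word. Each gap in this word determines a pair of flags $(F,E)$, which is required to be transverse over $K$. A top letter with label $i$ and a bottom letter with label $d-i$ are said to have \emph{level} $i$. The \emph{sides} are the pairs $(F^0,E^0)$ and $(F^s,E^t)$. Each side $(F,E)$ comes with a range $r<i<r+m$, outside which $F_i$ and $E_{d-i}$ must be complementary at the given point. Its \emph{band} is
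\[
F_{r+m}\cap E_{d-r}\cong F_{r+m}/F_r\cong E_{d-r}/E_{d-r-m}.
\]
A side with $m=1$ is simply a transverse pair, and is called \emph{free}.

Going clockwise round a trapezoid, every band has an initial and a final flag. An \emph{assembly} is a finite set of trapezoids whose bands of rank $>1$ are glued in pairs, by isomorphisms defined up to scale which exchange initial and final flags. A \emph{splitting} of an assembly consists of a decomposition of the vector space of each trapezoid at the given point, not all of them trivial. These must be compatible with the flags $F^j,E^j$, and must induce the same decomposition on any two glued bands.

\subsection{The seed of an assembly}

The letters of level $i$ divide the word of a trapezoid into intervals. These are the vertices of level $i$, and for such a vertex we put $a_u=\det(F_i\wedge E_{d-i})$. Each marked letter has a further vertex, called its \emph{port}. If the letter exchanges lines $k$ and $k+1$ in the frame of $(A,B)$, the function attached to its port is $\det(A_k\wedge B_{m-k})$.

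A top letter of level $i$, with vertices $l$ and $r$ to its left and right, contributes an arrow $l\to r$. It contributes half-arrows $r\to y\to l$ for the two vertices $y$ of levels $i\pm1$ which contain it, and full arrows $r\to v\to l$ if it has a port $v$. There is also a half-arrow from each port to the next port on its right in the same block. For the bottom row all arrows are reversed. In an assembly we identify the corresponding $m-1$ vertices of glued bands, and we omit any vertex which meets a side outside the range of its band.

The functions $X_u$ are cross-ratios. In a gap with frame $L_j=F_j\cap E_{d+1-j}$, consider the line $\bP(L_i\oplus L_{i+1})$ with its two points $L_i,L_{i+1}$. It is carried across a top letter of another level by projecting to $E_{d-i+1}/E_{d-i-1}$, and across a bottom letter by projecting to $F_{i+1}/F_{i-1}$. So each vertex has a projective line with two points. For a port we take the line spanned by the two exchanged lines. A letter determines three points on one projective line, namely its old and new subspaces and the trace of the flag on the other row. So each of the two letters at which a vertex ends supplies a further point, and $X_u$ is the cross-ratio of the four points, normalised as in rank two.

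A trapezoid with one row empty, and the other a standard half-twist or a block of full rank, will be called a \emph{triangle}. For a triangle the above data are exactly those of Fock and Goncharov \cite{FG1,FG2}, and they are symmetric in its three edges.

\subsection{Moves}

We use the following operations and their inverses.
\begin{itemize}
\item[(M1)] Change the shuffle.
\item[(M2)] Apply a braid or commutation relation to consecutive letters of one row, outside the blocks.
\item[(M3)] \emph{Reflect} a letter through a free side. Suppose that, reading clockwise, a free side $A\to B$ is followed by a letter $B\to C$ with label $i$. Write $B_j=\langle e_1,\dots,e_j\rangle$, where the $e_j$ span the frame of $(A,B)$. Let $A'$ be obtained from $A$ by exchanging $e_i$ and $e_{i+1}$. We replace $A\to B\to C$ by the letter $A\to A'$ and the free side $A'\to C$. The frame of the side changes by
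\begin{equation}\label{refl}
(e_i,e_{i+1})\mapsto(e_{i+1}+ze_i,\ e_i)
\end{equation}
for some $z\in\cO$, and $A$ is transverse to $C$ precisely if $z$ is a unit.
\item[(M4)] \emph{Merge} two trapezoids. Suppose that a whole side of one is glued to the band of a side of the other. We extend the rows of the second by those of the first, leaving its flags unchanged outside the range of the band.
\item[(M5)] \emph{Turn} a triangle, that is, regard a different edge as its non-empty row. A free side corresponds to a half-twist, and a glued side to a block.
\end{itemize}
A trapezoid whose two rows are half-twists will be called a \emph{handle}.

\begin{prop}\label{moves}
These moves induce bijections on splittings. They change the seed by mutations, provided that (M1) and (M2) are applied only to trapezoids of the following kinds:
\begin{itemize}
\item[(a)] those with two free sides;
\item[(b)] those without blocks, no two of whose vertices are identified in the assembly;
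\item[(c)] handles, in which any identification is between a left side vertex and a right side vertex.
\end{itemize}
\end{prop}

\begin{proof}
In (M2) and (M3) the new flags are obtained from the old ones by sums and intersections, and conversely. The claim about splittings follows, since it is clear for the other moves.

In (M4) the vertices outside the range of the band are omitted. The remaining cross-ratios are computed inside the band, as are the determinants up to units. So the seed does not change. The same holds for (M5) by the symmetry of a triangle. For (M3) we first shuffle the letter to the end of the word. Every arrow it contributes then involves an omitted vertex, and the point it supplies to its other vertex is $e_i$ both before and after the move.

In (M1), exchanging letters of different levels has no effect. Exchanging a top and a bottom letter of the same level is the mutation at the vertex $u$ between them, and a braid relation is the mutation at the vertex between its outer letters. These are the basic moves of \cite{FG2} and \cite[Section 3]{SW}; see also \cite{GS}. The exchange relations are three-term Pl\"ucker relations, the first being
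\[
a_ua_u'=\pm a_la_r\pm c\,c'a_ya_{y'}.
\]
Here $l,r$ are the neighbours of $u$ on its own level, and $y,y'$ are those on the adjacent levels. Each of $c,c'$ is the function on the port of one of the two letters, or a unit if that letter is unmarked. In the projective line of $u$ this move is a rank two flip, in a quadrilateral two of whose sides are the ports. Their arrows and cross-ratios therefore also transform by the mutation rule.

These mutations commute with identifying two vertices, unless $u$ has an arrow to one of them and an arrow from the other. In case (a) only ports are identified. The vertex $u$ is adjacent to ports only in (M1), and then the arrows point the same way. In case (b) there is nothing to check. In case (c), given a left and a right side vertex, choose the word to begin with a top letter on the level of the first and to end with a bottom letter on the level of the second. All arrows between these two vertices and the interior vertices then point away from them. By sign-coherence of $c$-vectors \cite{DWZ}, no sequence of interior mutations can produce a vertex $u$ as above.
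\end{proof}

\section{Friezes of flags}

In this section we work over $\bC$, and study what happens when two free sides are reflected round a closed sequence of letters indefinitely.

\subsection{Active letters}

A \emph{frieze} of period $\ell\geq 1$ is an array of flags $F(k,x)$ in $V$, indexed by $\bZ^2$, with
\[
F(k+2,x+\ell)=F(k,x).
\]
We require that $F(k,x)$ and $F(k+1,x)$ are transverse, and denote their frame by $\Phi(k,x)$. The step $F(k,x-1)\to F(k,x)$ must be a letter, with label $i_x$ for odd $k$ and $n-i_x$ for even $k$, where $i_{x+\ell}=i_x$. Finally, the two paths from $F(k,x-1)$ to $F(k+1,x)$ must be related by a reflection. We call the square $(k,x)$ \emph{active} if these two flags are transverse, that is, if $z\neq0$ in \eqref{refl}. These notions are preserved by rotating the array through the angle $\pi$, and by duality.

The letters define a wiring diagram with $n$ \emph{strands}, which label the lines of each frame. Let $\Gamma_k[x,y]$ be the graph on the set of strands which has an edge for each active square $(k,x')$ with $x<x'\leq y$, joining the two strands which cross there. Let $\fd_k[x,y]$ be the algebra of endomorphisms which are diagonal in all the frames $\Phi(k,x),\dots,\Phi(k,y)$. By \eqref{refl}, taking eigenvalues identifies it with the algebra of functions on the components of $\Gamma_k[x,y]$.

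The frames $\Phi(k,x),\dots,\Phi(k,x+\ell)$ generate the whole frieze by reflections. So $\fd_k[x,x+\ell]$ is the algebra $\fd$ of endomorphisms preserving all its flags. We colour the strands by the primitive idempotents of $\fd$.

\subsection{Minimal friezes}

\begin{prop}\label{frieze}
Suppose that $\fd_{k+1}[x,x+\ell-1]\neq\fd$ for every active square $(k,x)$. Then the graphs $\Gamma_k[x,x+\ell]$ are forests, and the two strands crossing at any inactive square have different colours.
\end{prop}

\begin{proof}
Let $(k,x)$ be active. Extending the interval $[x,x+\ell-1]$ by one step in either direction reduces its algebra to $\fd$. So $(k+1,x)$ and $(k+1,x+\ell)$ are active, and each joins two components of $\Gamma_{k+1}[x,x+\ell-1]$. Since $(k+2,x+\ell)$ is the same square as $(k,x)$, being active depends only on $x$ modulo $\ell$, and we may drop $k$ from the notation for graphs. The graph $\Gamma[x,x+\ell]$ has no cycle, since the earliest edge of a cycle would contradict what we have just shown.

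Fix an active $x$, and write $i=i_x$ and $F^y=F(1,y)$. Take the component of $\Gamma[x,x+\ell-1]$ containing the strand in position $i$ of $F^x$. It does not contain the strand in position $i+1$. It defines projectors $\pi_0\in\fd_0[x,x+\ell-1]$ and $\pi_1\in\fd_1[x,x+\ell-1]$. For $x\leq y<x+\ell$ both of them preserve $F^y$, and they agree on its graded pieces.

The projector $\pi_1$ also preserves $F(2,x+\ell-1)=F(0,x-1)$. By \eqref{refl}, the frame of this flag and $F^x$ is obtained from $\Phi(0,x)$ by adding to the vector in position $i+1$ a non-zero multiple of the vector in position $i$. Hence
\[
\pi_0-\pi_1=v\otimes\xi\neq 0,
\]
where $v$ spans the line of $\Phi(0,x)$ in position $i$, and $\xi$ vanishes on all its lines except the one in position $i+1$. By the rotational symmetry, $v$ and $\xi$ have the same description in the frame $\Phi(1,x+\ell-1)$, ordered by $F^{x+\ell-1}$. Put
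\[
a(y)=\min\{j:v\in F^y_j\},\qquad b(y)=\min\{j:\xi(F^y_j)\neq0\}.
\]
Then $a(y)<b(y)$ for $x\leq y<x+\ell$, and $(a,b)=(i,i+1)$ at both ends of this range.

Consider a letter $y$ with $x<y<x+\ell$ and put $j=i_y$. If $a(y-1)\notin\{j,j+1\}$ then $a(y)=a(y-1)$. Otherwise $v$ defines a point $[v]$ of the line $\bP(F^y_{j+1}/F^y_{j-1})$, which also contains the points $p=F^{y-1}_j$ and $q=F^y_j$. Now $v$ lies in one summand of the decomposition defined by $\fd_0[x,y-1]$. So if the strands crossing at $y$ are not connected in $\Gamma[x,y-1]$, then $[v]$ is one of the two points given by $\Phi(0,y-1)$. In the same way, if they are not connected in $\Gamma[y,x+\ell-1]$, then $[v]$ is one of the two points given by $\Phi(1,y)$.

If $y$ is active, the forest property shows that both conclusions hold. The first excludes $[v]=q$ and the second excludes $[v]=p$, so $a(y-1)=a(y)=j+1$. If $y$ is inactive, at least one of the conclusions holds, and either gives $[v]\in\{p,q\}$. So in this case $a$ changes by the transposition $(j,j+1)$. Dually, $b$ changes by this transposition at an inactive letter, while at an active letter it is unchanged and different from $j+1$.

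Define \emph{threads} in the wiring diagram by letting them cross at inactive letters, and touch without crossing at active ones. Each thread has a colour. We have shown that $a$ and $b$ follow the two threads which touch at $x$. These threads are therefore periodic, and the first stays below the second. Moreover, in one period no thread is the lower thread at two active letters, or the upper thread at two. Thus the active letters join the threads into disjoint chains, and threads in the same chain never cross. A colour with $d$ threads has $d-1$ active letters in a period, so it forms a single chain.
\end{proof}

\section{Finding a cluster chart}

In this section we introduce a class of assemblies which is suited to induction, and use it to prove Theorem \ref{two} and Corollary \ref{three}.

\subsection{Circuits}

\begin{defn}
A \emph{circuit} is an assembly consisting of a \emph{main} trapezoid of rank $n$ with two free sides, together with some triangles. The blocks of the main trapezoid must occur in pairs of the following two types.
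\begin{itemize}
\item[(i)] There are $h\geq1$ pairs $T_j,T_j'$ whose bands are glued to each other. They occur in the cyclic order $T_1,\dots,T_h,T_1',\dots,T_h'$, and the two sides lie in opposite gaps of this sequence.
\item[(ii)] For each remaining pair $H,H'$, going clockwise from $H$ to $H'$ one meets only letters and at most one side. The two bands are glued to two edges of a triangle, whose third edge is free. If there is no side between $H$ and $H'$, the free edge joins the final flag of $H$ to the initial flag of $H'$. Otherwise it joins the initial flag of $H$ to the final flag of $H'$.
\end{itemize}
Blocks of rank one are allowed, and carry no data.
\end{defn}

The sides of a circuit can be moved. A side passes a letter by reflection. Suppose that a side $A\to B$ is followed by a block $B\to C$. By (M1) and (M4) we can split off the block as a triangle in its band, one edge of which is free. For a pair of type (i), we wait until the other side reaches the other block and do the same there. For a pair of type (ii), a second triangle is already present. By (M5) and (M4) the two triangles combine to form a handle, whose rows are their free edges.

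Now use (M1) to cut the handle along its other diagonal, and reverse the process. We obtain a circuit with a block $A\to A^+$ followed by a side $A^+\to C$. We call this operation a \emph{passage}. By the conditions on the order of the blocks, the two sides can travel round the circuit indefinitely in either direction. By Proposition \ref{moves}, this preserves the splittings and the mutation class of the seed.

A passage is \emph{simple} if the two rows of the handle have the same frame at the given point. In that case $A,B,C,A^+$ all lie in one frame. So reflections and simple passages do not change the algebra $\fd$ of endomorphisms of $V$ which preserve the flags of the main trapezoid. This algebra is diagonalisable. It acts on the space of a handle in two ways, one through each side of the handle.

\subsection{Lowering the rank of a pair of blocks}\label{pivot}

Consider the handle of a passage, with space $U$ of rank $m\geq2$. Let $e_1,\dots,e_m$ span the frame of the top row, in the order given by the top left flag. Let $\eta_1,\dots,\eta_m$ be a basis of $U^*$ dual to the frame of the bottom row, ordered so that $\eta_1,\dots,\eta_i$ cut out a subspace of the bottom left flag for each $i$. Suppose that $\eta_b(e_a)$ is a unit.

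Using (M2), write the top row in three parts: move $e_a$ to the front, reverse the order of the other vectors, and move $e_a$ to its final position. Do the same with $\eta_b$ in the bottom row, and shuffle so that the handle falls into left, middle and right parts. The middle part has a single vertex of level one, whose function is $\eta_b(e_a)$. We delete this vertex, unless it is already omitted. The middle part then becomes a handle of rank $m-1$, with space
\[
U'=\ker\eta_b\cong U/\langle e_a\rangle.
\]
We claim that the resulting assembly can be moved to a circuit in which the given pair of blocks has rank $m-1$, and the other pairs keep their ranks.

For a pair of type (i) we merge the left and right parts into the main trapezoid, and complete the passage with the smaller handle.

For a pair of type (ii), one outer part is glued to a side of the main trapezoid, and we merge it. The other, which we call $R$, is glued to the second block. Cut the smaller handle into two triangles and return one to the main trapezoid, choosing the diagonal so that the moving side lies between $H$ and $H'$. Reflect this side as far as the second block, and split off that block as a triangle. Merging this triangle with $R$ adds a half-twist of rank $m$ to $R$, on the row opposite to the free edge of the triangle of rank $m-1$ left behind. Braid relations move a half-twist past any letter, replacing its label $i$ by $m-i$. So we can rewrite this row so that its end next to the small triangle is a half-twist of $U'$. Transferring this half-twist to the small triangle produces a handle of rank $m-1$. We merge the rest of $R$ into the main trapezoid and complete the passage. This proves the claim.

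\begin{lemma}\label{cut}
Suppose that a circuit has no splitting, and consider a passage. Assume that either
\begin{itemize}
\item[(a)] the passage is not simple, or
\item[(b)] it is simple, and $\fd$ acts by scalars in both ways on a plane $W\subset U$ spanned by two lines of the frame.
\end{itemize}
Then $a$ and $b$ can be chosen so that the new circuit has no splitting.
\end{lemma}

\begin{proof}
We work at the given point. A splitting of the new circuit gives a splitting of the assembly obtained just after the deletion. Let $D$ be its decomposition of $V$, and let $D_1,D_2$ be the induced decompositions of $U$ on the left and right parts. Both are compatible with $U=\langle e_a\rangle\oplus U'$, and they agree on $U'$. If $D_1=D_2$ we obtain a splitting of the original circuit, which is a contradiction. This will be the case if there is a plane $W\ni e_a$ which lies in one summand of $D_1$ and in one summand of $D_2$, since $W\cap U'\neq0$.

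In case (b), take $e_a\in W$, and let $b$ be the unique index with $\eta_b(e_a)\neq0$. Both $D_1$ and $D_2$ are compatible with $\langle e_a\rangle$ and with the frame of $U'$, hence with every flag in the frame of $U$. So the projectors of $D$ lie in $\fd$, and $W$ has the required property.

In case (a), the matrix $(\eta_b(e_a))$ has a row with two non-zero entries. So it has an invertible $2\times2$ submatrix with at most one zero entry, in rows $a_1<a_2$ and columns $b_1<b_2$ say. Put
\[
W=\langle e_{a_1},e_{a_2}\rangle,\qquad W'=\ker\eta_{b_1}\cap\ker\eta_{b_2},\qquad x_j=\langle e_{a_j}\rangle,\qquad y_j=W\cap\ker\eta_{b_j}.
\]
Then $U=W\oplus W'$. Let $\ft$ be the algebra of endomorphisms of $V$ which preserve the flags left in the main trapezoid once the handle is split off, and which also preserve the following flags in $U$. Acting through the left side, they preserve all orderings of the top frame beginning with $e_{a_1},e_{a_2}$, and all orderings of the bottom frame beginning with $\eta_{b_1},\eta_{b_2}$. Acting through the right side, they preserve those beginning with $e_{a_2},e_{a_1}$ and with $\eta_{b_2},\eta_{b_1}$.

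For any choice of $(a,b)$ in our submatrix, the projectors of $D$ lie in $\ft$. Indeed, $D_1$ is compatible with the top row as far as the end of the middle part. By (M2) it is therefore compatible with every ordering in which $e_a$ precedes all $e_c$ with $c>a$. Likewise $D_2$ is compatible with every ordering in which $e_a$ precedes all $e_c$ with $c<a$. The same applies to the bottom row.

Both actions of $\ft$ preserve $W$ and are diagonal in a frame of $W'$. The left action fixes $x_1,y_1$ and the right action fixes $x_2,y_2$. Since $x_1\neq y_1$ or $x_2\neq y_2$, one of the two actions on $U$ is diagonalisable. It follows that $\ft$ itself is diagonalisable. For a pair of type (i) this is because $V$ is the direct sum of the band and some invariant lines, and for type (ii) it holds in any case because the main trapezoid still has a free side. So each action of $\ft$ on $\bP(W)$ is either trivial or has exactly two fixed points.

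There are at least three different sets $\{x_i,y_j\}$ with $x_i\neq y_j$. Choose one which is not the fixed set of either action, and take $(a,b)=(a_i,b_j)$. The projectors of $D$ fix $x_i$ and $y_j$ under both actions, so they act on $W$ by scalars in both ways.
\end{proof}

\subsection{The induction}\label{induction}

\begin{thm}\label{circuit}
The seed of a circuit with no splitting is good.
\end{thm}

\begin{proof}
We use induction, first on the sum of the ranks of the blocks, and then on the number of letters. Let the sides travel indefinitely in both directions. If Lemma \ref{cut} applies at some passage we are done. So assume that it never does. Then every passage is simple, and $\fd$ is constant.

Consider a block between two successive passages. The side which has just passed it induces a frame on its band, and so does the side which will pass it next. These frames agree. For type (ii), both are equal to the frame of the free edge of the triangle, which simple passages do not change. For type (i), both of them diagonalise the two actions of $\fd$, and there is only one such frame because Lemma \ref{cut}(b) does not apply.

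We can therefore replace each block, at the given point, by a sequence of letters running through orderings of this frame. We choose the sequence to begin with a half-twist, so that every two lines of the band cross. A simple passage preserves the relative position of the two flags of a block, up to reversing labels, so these choices can be made consistently. The successive positions of the two sides then form a frieze, with algebra $\fd$, in which all the new letters are inactive.

Suppose that there is an active square $(k,x)$ with $\fd_{k+1}[x,x+\ell-1]=\fd$. It corresponds to a circuit containing a side $A\to B$ followed by a letter $B\to C$, with $A$ transverse to $C$. Shuffle this letter to the end of the word, and replace $A\to B\to C$ by the free side $A\to C$. The result is a circuit with fewer letters, whose seed is obtained by deleting at most one vertex. An endomorphism which preserves its flags preserves the frame of the other side, which is $\Phi(k+1,y)$ for some $x\leq y<x+\ell$. Since this frame is unchanged across blocks and moves by reflection across letters, the endomorphism preserves $\Phi(k+1,y)$ for all $y$ in this range. So it lies in $\fd$. A splitting of the new circuit is thus a splitting of the old one, and we are done by induction.

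Otherwise Proposition \ref{frieze} applies, and the lines of any band have distinct colours. The decomposition defined by $\fd$ then induces the frame on each band. As there is no splitting, we must have $\fd=\bC$. So all blocks have rank one, all letters are active, and there are exactly $n-1$ of them. Every level occurs, since an empty level $i$ would give a splitting $V=F_i\oplus E_{n-i}$. Hence every vertex meets a side, and the seed is empty.
\end{proof}

\subsection{Proof of Theorem \ref{two}}

By Lemma \ref{basic} it is enough to prove that the Fock-Goncharov seed is good whenever (D1) fails and there is no splitting.

\subsubsection{Unpunctured surfaces}
Suppose that there are no punctures and that $|\bM|\geq2$. Consider a polygon whose boundary reads
\[
\Sigma\ \Delta^a\ \prod_j\bigl(H_j\,\Delta^{k_j-1}H_j'\bigr)\ T_1\cdots T_h\ \Sigma'\ \Delta^b\ T_1'\cdots T_h',
\]
where $\Sigma,\Sigma'$ and each $\Delta$ are boundary segments. Glue $T_j$ to $T_j'$, and glue $H_j,H_j'$ to a triangle as in the definition of a circuit. The surface obtained has genus $\lfloor h/2\rfloor$. The pair $H_j,H_j'$ produces a boundary component with $k_j$ marked points. The remaining segments form one component with $a+b+2$ marked points if $h$ is even, and two components with $a+1$ and $b+1$ marked points if $h$ is odd. So $(\bS,\bM)$ arises in this way.

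Regard the polygon as a trapezoid with sides $\Sigma,\Sigma'$, with standard half-twists and with blocks of rank $n$. If $h=0$, insert a pair of blocks of rank one. We obtain a circuit whose seed, for a suitable shuffle, is that of an ideal triangulation. A splitting of this circuit would be a splitting of the framed local system. So Theorem \ref{circuit} applies.

\subsubsection{Punctures}\label{punct}
We now use induction on the number of punctures. Let $r$ be a puncture. Cut $\bS$ to a polygon along arcs joining the other marked points, and triangulate by joining $r$ to all the corners. There is no self-folded triangle, since the once-punctured monogon is excluded.

Choose a boundary segment, and a flag $P$ in its frame which is transverse to the flag $R$ at $r$. By (M2) we may take the half-twist on this segment to pass through $P$. Delete the vertices lying on the pair $(P,R)$. What remains is a trapezoid with empty bottom row and free sides $(P,R)$ and $(MP,R)$, where $M$ is the monodromy around $r$. Reflect the two parts of the half-twist to the bottom row, where they join to form a half-twist, and make this standard. We obtain the Fock-Goncharov seed of a framed local system on the surface in which $r$ has been replaced by two boundary marked points.

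A splitting of the new local system is compatible with $P$, $R$ and $MP$. The map $M$ takes the frame of $(P,R)$ to that of $(MP,R)$, preserving the positions of the lines in $R$. It therefore preserves their colours, and so fixes each summand. This gives a splitting of the original local system. Hence the new one has no splitting, and its seed is good by induction.

\subsubsection{One marked point}
Suppose that $\bM=\{q\}$ and $4g\geq n(n+1)$. Present $\bS$ as a disc with $2g$ strips attached, with corresponding free generators $\gamma_j$ of $\pi_1(\bS,q)$. For a set $J$ of strips, let $\fa_J$ be the algebra preserving the translates of the flag at $q$ under $\langle\gamma_j:j\in J\rangle$. If adding no single strip makes $\fa_J$ smaller, then $\fa_J$ is normalised by the whole monodromy group, and so equals $\fa=\bC$. Since $\dim\fa_\emptyset=n(n+1)/2\leq2g$, some proper subset $J$ has $\fa_J=\bC$.

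Take an arc crossing a strip which is not in $J$, and slide one of its ends along the boundary to $q$. It determines a triangle, with apex $q$ and base the boundary segment. Choose a flag in the frame of the base which is transverse to the flag at the apex, and cut the triangle in two there, deleting the vertices on the cut. The complement of the triangle has two boundary components with one marked point each, and contains the loops $\gamma_j$ for $j\in J$. Present it by a polygon as above, and merge the two pieces of the triangle along $\Sigma$ and $\Sigma'$. The result is a circuit, which has no splitting because $\fa_J=\bC$. Theorem \ref{circuit} now completes the proof. \qed

\subsection{Proof of Corollary \ref{three}}

The first statement follows from Theorems \ref{one} and \ref{two}. For the second, choose a triangulation without self-folded triangles, and an edge joining the given puncture to a different puncture $r$. As the signing varies, the flag at the given puncture runs through all orderings of the frame of eigenlines. So we can arrange that the two flags are transverse along this edge.

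Cut the surface along the edge and delete the vertices on it. We obtain a framed local system on a surface with two boundary marked points, for which (D1) fails. The original point is a smooth point of its variety, since the regluing is parameterised by a torus. The argument of Section \ref{punct}, applied to the monodromy around $r$, shows that a splitting on the cut surface would be a splitting on $\bS$. There is none, by Theorem \ref{one} and Lemma \ref{basic}. So the seed is good. \qed

\end{document}
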